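\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rad}{{\rm rad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ep}{\varepsilon}

\title[Maximal function characterizations on arbitrary measure spaces]{Maximal function characterizations for Hardy spaces on arbitrary measure spaces: a necessary and sufficient condition and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy space, heat maximal function, atomic decomposition, analytic semigroup, non-doubling measure}
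\subjclass[2020]{42B30, 42B25, 47D07, 35K08}

\begin{document}

\begin{abstract}
Let $e^{-tL}$ be a semigroup of positive contractions on $L^1$ of a $\sigma$-finite measure space. We show that the Hardy spaces $H^1$ defined by its radial and nontangential maximal functions coincide with the atomic Hardy space if and only if the semigroup is bounded analytic on $L^1$, or equivalently $\sup_t\|e^{-tL}-e^{-\kappa tL}\|_{1\to1}<2$ for some $\kappa>1$. No metric, doubling condition, kernel bound or self-adjointness is assumed. The same condition decides whether the heat and Poisson maximal functions define the same space. For symmetric semigroups on spaces of finite measure it also decides whether the heat maximal function and the heat Littlewood--Paley function do. It does not imply the weak type $(1,1)$ maximal inequality. We give applications to Neumann and Dirichlet problems on arbitrary open sets and to non-doubling manifolds.
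\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\mu)$ be a $\sigma$-finite measure space, with $\mu(X)$ finite or infinite. We consider an operator $L$ satisfying the first, and sometimes also the second, of the following conditions:
\begin{enumerate}
\item[(A1)] $T_t=e^{-tL}$ is a strongly continuous semigroup of contractions on the complex space $L^1(X)$;
\item[(A2)] $T_tf\ge0$ whenever $f\ge0$.
\end{enumerate}
Both hold for every symmetric sub-Markovian semigroup, and in particular for the heat semigroup of every Riemannian manifold. Under (A1) there is a strongly continuous semigroup $S_t=e^{-tA}$ of positive contractions on $L^1(X)$ with $|T_tf|\le S_t|f|$; see \cite{Ki,Ku}. We fix one, taking $A=L$ under (A2). The Poisson semigroup
\[
P_t=e^{-t\sqrt L}=\int_0^\infty\eta_t(s)T_s\,ds,\qquad \eta_t(s)=\frac{t\,e^{-t^2/4s}}{2\sqrt\pi\, s^{3/2}},
\]
again satisfies (A1).

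As there are no balls in $X$, we measure the size of an atom by a resolvent. Below, $(I+\tau A)^{-1}\nu$ takes the place of $\mu(B)^{-1}\chi_B$ for a ball $B$ of radius $\sqrt\tau$.

\begin{defn}[Atoms for $L$]\label{def-atom}
Let $M\ge1$ be an integer. We call $a$ a $(1,M)_L$-atom if there are $\tau>0$, $\nu\ge0$ with $\|\nu\|_1\le1$, and $b\in D(L^M)$ such that
\begin{enumerate}[\upshape(i)]
\item $a=L^Mb$;
\item $|L^kb|\le\tau^{M-k}(I+\tau A)^{-1}\nu$ for $k=0,1,\dots,M$.
\end{enumerate}
Every $a\in\ker L$ with $\|a\|_1\le1$ also counts as an atom.
\end{defn}

\begin{defn}[Atomic Hardy space for $L$]
The space $H^1_{L,at,M}(X)$ consists of the sums $f=\sum\lambda_ja_j$ in $L^1(X)$, where the $a_j$ are $(1,M)_L$-atoms and $\sum|\lambda_j|<\infty$. Its norm is the infimum of $\sum|\lambda_j|$.
\end{defn}

\begin{defn}[Maximal and Littlewood--Paley Hardy spaces for $L$]
The radial and nontangential maximal functions of $f\in L^1(X)$ are
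\[
f^+_L=\sup_{t>0}|T_tf|,\qquad f^*_L=\sup_{t>0}\sup_{0\le s\le t}S_s|T_tf|.
\]
The spaces $H^1_{L,\rad}(X)$ and $H^1_{L,\max}(X)$ consist of the $f\in L^1(X)$ with finite norm $\|f^+_L\|_1$ and $\|f^*_L\|_1$ respectively. The space $H^1_{L,g}(X)$ consists of the $f\in L^1(X)$ such that $T_tf\in D(L)$ for all $t>0$ and
\[
g_Lf=\Big(\int_0^\infty|tLT_tf|^2\frac{dt}t\Big)^{1/2}\in L^1(X).
\]
Its norm is $\|f\|_1+\|g_Lf\|_1$.
\end{defn}

These are Banach spaces continuously embedded in $L^1(X)$. By the closed graph theorem, any inclusion between them is continuous.

Bui, Duong and Ly \cite{BDL} take as their central problem to find conditions under which atoms and maximal functions define the same Hardy space. For $p=1$ we ask for the exact condition.

\smallskip
\textit{Question: For which operators $L$ do we have}
\begin{equation}\label{question}
H^1_{L,at,M}(X)\equiv H^1_{L,\max}(X)\equiv H^1_{L,\rad}(X)\,?
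\end{equation}

Three lines of earlier work bear on this question.
\begin{enumerate}[(i)]
\item The Euclidean theory of \cite{FS} was carried to doubling spaces in \cite{CW}, and atoms of the form $L^Mb$ were introduced in \cite{HLMMY}. For self-adjoint operators with Gaussian bounds on doubling spaces, the analogue of \eqref{question} with atoms supported in balls holds for all $0<p\le1$. This is due to Song and Yan \cite{SY} and, when $\mu(X)<\infty$, to \cite{BDL}. These results give sufficient conditions, and their proofs use covering lemmas and finite propagation speed.

\smallskip
\item Without doubling the answer depends on the space. Martini, Meda, Vallarino and Veronelli \cite{MMVV} showed that the heat and Poisson maximal functions define different Hardy spaces on Damek--Ricci spaces. Poisson area and maximal functions on manifolds with ends are studied in \cite{CLY}.

\smallskip
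\item For $1<p<\infty$, Stein \cite{St} proved maximal and Littlewood--Paley inequalities for both $T_t$ and $P_t$, for all symmetric Markov semigroups. The endpoint $p=1$ was taken up by Mei \cite{M1}. In the revised version of \cite{M2} he proves, for every symmetric sub-Markovian semigroup, that the \emph{Poisson} maximal function and the \emph{Poisson} Littlewood--Paley function define the same Hardy space, and he identifies its dual. This is the closest result to ours. By (ii), the heat maximal function in \eqref{question} does not always describe this space.
\end{enumerate}

Our first result answers the question for every positive contraction semigroup.

\begin{thm}\label{main1}
Assume {\rm(A1)} and let $M\ge1$. Then, with constants depending only on $M$,
\begin{equation}\label{chain}
H^1_{L,g}\hookrightarrow H^1_{L,\max}\equiv H^1_{L,\rad}\hookrightarrow H^1_{L,at,M}\equiv H^1_{\sqrt L,\rad}.
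\end{equation}
If {\rm(A2)} also holds, the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item the characterization \eqref{question} holds;
\item all the spaces in \eqref{chain} coincide;
\item $T_t$ is bounded analytic on $L^1(X)$, that is, $K:=\sup_{t>0}\|tLT_t\|_{1\to1}<\infty$;
\item $\sup_{t>0}\|T_t-T_{\kappa t}\|_{1\to1}<2$ for some $\kappa>1$.
\end{enumerate}
Without {\rm(A2)}, conditions {\rm(b)}, {\rm(c)} and {\rm(d)} remain equivalent. When they hold, the constants in {\rm(b)} depend only on $K$ and $M$.
\end{thm}

If $T_t$ has a kernel $p_t\ge0$ with $\int p_t(x,y)\,d\mu(x)=1$, then (d) reads
\begin{equation}\label{overlap}
\int_X\min\{p_t(x,y),p_{\kappa t}(x,y)\}\,d\mu(x)\ge c>0\quad\text{for all $t>0$ and a.e. $y$}.
\end{equation}
So the exact substitute for volume doubling and Gaussian bounds is a doubling condition in time. When both our theorem and \cite{SY,BDL} apply, the two atomic norms are equivalent, since each is equivalent to $\|f^+_L\|_1$.

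The proof has two main parts. For sufficiency we dominate truncated maximal and square functions by sums of resolvents with controlled total mass (Lemma \ref{lem-major}). This replaces the Whitney decomposition. The two monotonicity properties behind that lemma were used in a related way for square functions in \cite{M1}, and division by a truncated square function is a standard device for martingales \cite{Ga}. For necessity we show that a positive semigroup violating (c) contains almost exact copies of the rotation group of the circle, whose maximal Hardy space is $L^\infty$. The equivalence of (c) and (d) is a form of the analyticity criteria of Beurling \cite{Be} and Kato \cite{Ka}.

\medskip
Our second result concerns the first inclusion in \eqref{chain}, that is, the heat analogue of Mei's theorem. Here we need to know that $H^1_{L,\rad}$ is not too small:
\begin{enumerate}
\item[(A3)] the closure of $H^1_{L,\rad}(X)$ in $L^1(X)$ contains the range of $L$.
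\end{enumerate}

\begin{thm}\label{main2}
Assume {\rm(A1)} and {\rm(A3)}. Then $H^1_{L,\rad}(X)\equiv H^1_{L,g}(X)$ if and only if $T_t$ is bounded analytic on $L^1(X)$.
\end{thm}

If $\mu(X)<\infty$ and $T_t$ is symmetric and sub-Markovian, then $L^2(X)\subset H^1_{L,\rad}(X)$ by Stein's maximal theorem \cite[Chapter III]{St}. Hence (A3) holds and we obtain a dichotomy.

\begin{cor}\label{cor}
Let $\mu(X)<\infty$ and let $T_t$ be symmetric and sub-Markovian. The spaces $H^1_{L,g}$, $H^1_{L,\rad}$ and $H^1_{L,at,M}$ coincide if {\rm(d)} holds, and are pairwise distinct otherwise.
\end{cor}

We then apply these results as follows.
\begin{enumerate}[(i)]
\item For Neumann boundary conditions we obtain a criterion valid on every open set, and a planar domain of finite area on which \eqref{question} fails. See Theorem \ref{th-N}.
\item For Schr\"odinger operators with Dirichlet conditions we prove \eqref{question} on every open subset of $\mathbb R^n$ or of a manifold with Euclidean ends. See Theorem \ref{th-D}.
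\item We show that \eqref{question} fails when Brownian motion has positive speed, and for the Ornstein--Uhlenbeck operator. See Theorem \ref{th-speed}.
\item We construct a symmetric semigroup satisfying (a)--(d) whose maximal operator is not of weak type $(1,1)$. Thus the heat maximal function in Theorem \ref{main1} need not be dominated by any operator of Hardy--Littlewood type. See Theorem \ref{th-weak}.
\end{enumerate}
Our results do not include the cases $p<1$, or the non-contractive kernels, that are allowed in \cite{SY,BDL}. Remark \ref{rem-p} shows that (c) is not enough for $p<1$.

Section \ref{sec2} contains the preliminary estimates. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec3}, and Section \ref{sec4} is devoted to the applications.

\medskip
\textbf{Notation.} We write $\alpha\lesssim\beta$ for $\alpha\le C\beta$, where $C$ depends at most on $M$ unless we say otherwise. An operator norm without subscript is the norm on $L^1(X)$. Suprema of $L^1$-continuous families are taken over a countable dense set of parameters. We put $0/0=0$. Conditions (a)--(d) are always those of Theorem \ref{main1}.

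\section{Some resolvent and maximal function estimates}\label{sec2}

Assume (A1) and set
\[
J_\tau=(I+\tau L)^{-1}=\int_0^\infty e^{-s}T_{s\tau}\,ds,\qquad R_\tau=(I+\tau A)^{-1},\qquad Q_\tau=(I-J_\tau)J_\tau .
\]
Then $|J_\tau f|\le R_\tau|f|$, $Q_\tau=\tau LJ_\tau^2$, and
\begin{equation}\label{res}
s\partial_sJ_s=-Q_s,\qquad (I-J_\tau)J_\sigma=\frac\tau\sigma J_\tau(I-J_\sigma).
\end{equation}
With $\Phi(z)=3z^2-2z^3$, the first identity gives the reproducing formula
\begin{equation}\label{repr}
f=\Phi(J_\sigma)f+6\int_0^\sigma Q_s^2f\,\frac{ds}s,\qquad f\in L^1(X),
\end{equation}
where the integral is improper at $0$.

Let $\widetilde P_t=e^{-t\sqrt A}$. The subordination formula gives $|P_tf|\le\widetilde P_t|f|$ and
\[
\|t^k\partial_t^kP_t\|\le C_k,\qquad \partial_t^2P_t=LP_t,\qquad \partial_t^2\widetilde P_t=A\widetilde P_t .
\]
Also $\eta_t\lesssim k_{t^2}$, where $k_\tau(s)=\tau^{-1}(1+s/\tau)^{-3/2}$.

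For $0\le h\in L^1(X)$ and $1\le q\le\infty$, let $L^q_h$ be the space of functions $v$ that vanish where $h=0$ and have finite norm $\|v\|_{q,h}=\|v/h\|_{L^q(h\,d\mu)}$. Note that $\|v\|_1\le\|h\|_1^{1-1/q}\|v\|_{q,h}$.

\begin{lem}\label{lem-weight}
Let $h=R_\tau\nu$ with $0\le\nu\in L^1(X)$.
\begin{enumerate}[\upshape(i)]
\item We have $S_th\le e^{t/\tau}h$. On each $L^q_h$, the operators $T_t$ and $S_t$ have norm at most $e^{t/\tau}$, and $J_s$ has norm at most $(1-s/\tau)^{-1}$ for $s<\tau$.
\item With adjoints taken in $L^2_h$,
\[
\int_0^{\tau/2}\big(\|Q_sv\|_{2,h}^2+\|Q_s^*v\|_{2,h}^2\big)\frac{ds}s\lesssim\|v\|_{2,h}^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $S_th=e^{t/\tau}\tau^{-1}\int_t^\infty e^{-s/\tau}S_s\nu\,ds\le e^{t/\tau}h$, and hence $R_sh\le(1-s/\tau)^{-1}h$. This settles $q=\infty$. By density the operators leave $L^1_h$ invariant, and they are contractions there. Interpolation gives the other $q$.

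(ii) By (i) and the resolvent identity, \eqref{res} holds in the operator norm of $L^2_h$ for $s<\tau$. Put $v_s=J_sv$. For $s\le\tau/2$,
\begin{align*}
-s\partial_s\|v_s\|_{2,h}^2&=2\re\langle(I-J_s)v_s,v_s\rangle
=\|Q_sv\|_{2,h}^2+\|v_s\|_{2,h}^2-\|J_sv_s\|_{2,h}^2\\
&\ge\|Q_sv\|_{2,h}^2-C\frac s\tau\|v\|_{2,h}^2 .
\end{align*}
Integrate against $ds/s$. The same computation applies to $J_s^*$.
\end{proof}

\begin{lem}\label{lem-major}
Let $\Pi_t$ be a strongly continuous semigroup of positive contractions on $L^1(X)$. Let $U_t\ge0$, $t>0$, satisfy $m:=\sup_t\|U_t\|_1<\infty$ and
\begin{equation}\label{sub}
U_{t+r}\le U_t,\qquad U_{t+r}\le\Pi_rU_t\qquad(t>0,\ r\ge0).
\end{equation}
Put $U_\infty=\inf_tU_t$ and $\delta_j=U_{2^j}-U_{2^{j+1}}$, so that $\|U_\infty\|_1+\sum_{j\in\mathbb Z}\|\delta_j\|_1=m$.
\begin{enumerate}[\upshape(i)]
\item We have $\Pi_rU_\infty=U_\infty$ and, for $t>0$ and $0\le\theta\le1$,
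\[
U_t\le U_\infty+\sum_{j:\,2^{j+2}>t}(\Pi_{\theta2^j}+\Pi_{\theta2^{j+1}})\delta_j .
\]
\item Let $\Pi_t=\widetilde P_t$ and $\tau_j=2\cdot4^j$. Then $AU_\infty=0$, and there are $\nu_j\ge0$ with $\sum_j\|\nu_j\|_1\lesssim m$ such that the functions $h_j=R_{\tau_j}\nu_j$ satisfy
\[
U_{t/2}\le U_\infty+\sum_{j:\,2^j>t}h_j,\qquad t>0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Letting $t\to\infty$ in \eqref{sub} gives $U_\infty\le\Pi_rU_\infty$. Equality follows since $\Pi_r$ is a contraction. Put $V_j=\Pi_{\theta2^j}U_{2^j}$. The two inequalities in \eqref{sub} give $U_{2^{j+1}}\le U_{2^j+\theta2^j}\le V_j$. Therefore
\begin{align*}
V_j=\Pi_{\theta2^j}\delta_j+\Pi_{\theta2^j}U_{2^{j+1}}
&\le\Pi_{\theta2^j}\delta_j+\Pi_{\theta2^{j+1}}U_{2^j}\\
&=(\Pi_{\theta2^j}+\Pi_{\theta2^{j+1}})\delta_j+V_{j+1}.
\end{align*}
Moreover $\|V_j-U_\infty\|_1\le\|U_{2^j}-U_\infty\|_1\to0$ as $j\to\infty$. If $2^{k+1}\le t<2^{k+2}$, then $U_t\le V_k$, and iteration from $j=k$ proves (i).

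(ii) We have $AU_\infty=\partial_r^2\widetilde P_rU_\infty=0$. Let $N_\tau=\int_0^\infty k_\tau(s)S_s\,ds$, so that $\|N_\tau\|\le2$. For $s\le\tau$ we have $k_\tau(s)\le e\,\tau^{-1}e^{-s/\tau}$. For $s\ge\tau$, since $k_\tau$ decreases,
\[
\int_0^s\tau^{-1}e^{-\sigma/\tau}k_\tau(s-\sigma)\,d\sigma\ge(1-e^{-1})k_\tau(s).
\]
Hence $N_\tau\le eR_\tau(I+N_\tau)$ on nonnegative functions. Since $\widetilde P_{2^{j-3}}+\widetilde P_{2^{j-2}}\lesssim N_{\tau_j}$, part (i) with $\theta=1$ gives the claim with $\nu_j=C(I+N_{\tau_j})\delta_{j-3}$.
\end{proof}

\begin{prop}\label{prop-nt}
For $f\in L^1(X)$ we have $\|f\|_1\le\|f^+_L\|_1\le\|f^*_L\|_1\le9\|f^+_L\|_1$.
\end{prop}

\begin{proof}
Only the last inequality needs proof, and we may assume $f_L^+\in L^1(X)$. The functions $U_t=\sup_{r\ge t}|T_rf|$ satisfy \eqref{sub} with $\Pi_t=S_t$. Average the estimate in Lemma \ref{lem-major}(i) over $\theta\in[0,1]$ and apply $S_s$ with $s\le t$. This gives
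\[
S_s|T_tf|\le U_\infty+\frac32\sum_{j\in\mathbb Z}2^{-j}\int_0^{6\cdot2^j}S_\sigma\delta_j\,d\sigma .
\]
The right side is independent of $s$ and $t$ and has integral at most $9\|f_L^+\|_1$.
\end{proof}

\begin{lem}\label{lem-accr}
Let $u\in D(L)$ and $W\in D(A)$ with $|u|\le W$, and put $v=u/W$. Then
\[
2\re\int_X\bar v\,Lu\,d\mu\ge\int_X|v|^2AW\,d\mu .
\]
\end{lem}

\begin{proof}
For each constant $c\ge0$ we have $2c|u|-c^2W\le|u|^2/W$, and so
\[
2c|T_su|-c^2S_sW\le S_s(|u|^2/W).
\]
Outside one null set this holds for all rational $c$, hence for all $c\ge0$. Taking $c=|v(x)|$ and integrating, we find
\[
\int_X\big(2\re(\bar v\,T_su)-|v|^2S_sW\big)d\mu\le\int_X\frac{|u|^2}W\,d\mu .
\]
Equality holds at $s=0$. Differentiate there.
\end{proof}

The last lemma describes what happens when analyticity fails. Put
\[
\gamma_L=\inf\big\{|\xi|^{-1}\|(L+i\xi)f\|_1:\ \xi\in\mathbb R\setminus\{0\},\ f\in D(L),\ \|f\|_1=1\big\}.
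\]

\begin{lem}\label{lem-an}
\begin{enumerate}[\upshape(i)]
\item If $\gamma_L=0$, there are $\omega\in\{1,-1\}$, numbers $\tau_k>0$ and unit vectors $f_k\in L^1(X)$ with $\operatorname{dist}(f_k,\ran L)\to0$ and
\begin{equation}\label{eig}
\|T_{s\tau_k}f_k-e^{i\omega s}f_k\|_1\to0\quad\text{for every }s\ge0 .
\end{equation}
\item Conditions {\rm(c)} and {\rm(d)} are each equivalent to $\gamma_L>0$, and $K$ is bounded in terms of a lower bound for $\gamma_L$.
\item Condition {\rm(c)} holds if there is $C_1$ such that
\begin{equation}\label{holder}
\|T_t(I-T_r)Q_\tau\nu\|_1\le C_1\sqrt{r/t}\,\|\nu\|_1\qquad(r,t,\tau>0,\ \nu\in\ran L).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take a minimizing sequence $(\xi_k,f_k)$ in which $\xi_k$ has constant sign $\omega$. Put $\tau_k=1/|\xi_k|$ and use $\|e^{-i\xi t}T_tf-f\|_1\le t\|(L+i\xi)f\|_1$.

(ii) For $\re z>0$ we have
\[
\|(L+z)f\|_1\ge\max\{\re z,\ \gamma_L|\operatorname{Im}z|-\re z\}\,\|f\|_1 .
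\]
So if $\gamma_L>0$, then $z(L+z)^{-1}$ is bounded on the right half-plane. This implies (c), with $K$ controlled by that bound \cite[Section 3.7]{ABHN}. Next, (c) gives $\|T_t-T_{\kappa t}\|\le K\log\kappa$, and hence (d). Finally, if $\gamma_L=0$ and $s=\pi/(\kappa-1)$, then \eqref{eig} gives $\|(T_{s\tau_k}-T_{\kappa s\tau_k})f_k\|_1\to2$. So (d) fails.

(iii) Suppose $\gamma_L=0$. By dominated convergence, \eqref{eig} implies
\begin{equation}\label{eigQ}
\Big\|Q_{\sigma\tau_k}f_k+\frac{i\omega\sigma}{(1-i\omega\sigma)^2}f_k\Big\|_1\to0\quad\text{for every }\sigma>0.
\end{equation}
Thus $\|T_{s\tau_k}(I-T_{\pi\tau_k})Q_{\tau_k}f_k\|_1\to1$ for every $s>0$. As $\operatorname{dist}(f_k,\ran L)\to0$, this contradicts \eqref{holder} when $s$ is large.
\end{proof}

\section{Maximal function characterizations for the Hardy space $H^1_L(X)$}\label{sec3}

We first treat the Poisson semigroup, and then prove Theorems \ref{main1} and \ref{main2}.

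\subsection{Atoms and the Poisson semigroup}

For symmetric sub-Markovian semigroups, the second equivalence below is Mei's theorem \cite{M2}. We give a full proof, since we need the atoms and assume only (A1).

\begin{prop}\label{prop-P}
Under {\rm(A1)} we have $H^1_{L,at,M}\equiv H^1_{\sqrt L,\rad}\equiv H^1_{\sqrt L,g}$, with constants depending only on $M$.
\end{prop}

\begin{proof}
For $1<q\le\infty$, call $a=L^Mb$ a \emph{$q$-atom} if $\|L^kb\|_{q,h}\le\tau^{M-k}$ for $0\le k\le M$, where $h=R_\tau\nu$, $\nu\ge0$ and $\|\nu\|_1\le1$. The case $q=\infty$ is that of Definition \ref{def-atom}. Given $f\in L^1(X)$, choose a version $u(x,t)$ of $P_tf(x)$ that is smooth in $t>0$. Primes denote derivatives in $t$.

\medskip
\noindent\textbf{Step 1: $\|g_{\sqrt L}f\|_1\lesssim\|f^+_{\sqrt L}\|_1$.}
Let $m=\|f^+_{\sqrt L}\|_1<\infty$. Apply Lemma \ref{lem-major}(ii) to $U_t=\sup_{s\ge t}|P_sf|$ and set
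\[
W_t=U_\infty+\sum_je^{1-t/2^j}h_j .
\]
Then $|u|\le W\le W_0$, and $|W'|^2\le WW''$ by the Cauchy--Schwarz inequality. Also
\[
\|W_0\|_1+\int_0^\infty t\|W_t''\|_1\,dt\lesssim m .
\]
Since $Ah_j=\tau_j^{-1}(\nu_j-h_j)$, we have $W_t\in D(A)$ and $AW_t\ge-\frac12W_t''$ for $t>0$.

Put $v=u/W$ and $E=|u|^2/W$. Using $u''=Lu$, we compute
\begin{equation}\label{bell}
E''=2W|v'|^2+\big[2\re(\bar v\,Lu)-|v|^2W''\big].
\end{equation}
The bracket is integrable on $X\times I$ for each compact $I\subset(0,\infty)$. By Lemma \ref{lem-accr}, its integral over $X$ is at least $-\frac32\|W_t''\|_1$. For $0<\ep<N$ let $\phi(t)=\min\{t-\ep,\,2N-\ep-t\}_+$. Then $0\le\phi(t)\le t$ and
\[
\int_0^\infty\phi E''\,dt=E(\ep)-2E(N)+E(2N-\ep)\le2W_0 .
\]
Multiply \eqref{bell} by $\phi$, integrate in $t$ and then in $x$, and let $\ep\to0$, $N\to\infty$. By Fatou's lemma, $\iint tW|v'|^2\,dt\,d\mu\lesssim m$. Since $u'=Wv'+vW'$, we have $|u'|^2/W\le2W|v'|^2+2W''$. Therefore
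\[
\|g_{\sqrt L}f\|_1^2\le\|W_0\|_1\iint\frac{t|u'|^2}W\,dt\,d\mu\lesssim m^2 .
\]

\medskip
\noindent\textbf{Step 2: decomposition into $2$-atoms.}
Let $m=\|g_{\sqrt L}f\|_1<\infty$. We claim that
\begin{equation}\label{dec}
f=f_\infty+\sum_j\lambda_ja_j,\qquad f_\infty\in\ker L,\qquad\sum_j|\lambda_j|\lesssim m,
\end{equation}
with $2$-atoms $a_j$. Note that then $\|f_\infty\|_1\lesssim\|f\|_1+m$.

This time we take
\[
U_t=g_{\sqrt L}(P_tf)=\Big(\int_t^\infty(s-t)|u'(s)|^2ds\Big)^{1/2},
\]
which decreases to $0$. It is the supremum of $|\int\phi(s)u'(s+t)\,s\,ds|$ over a countable dense set of compactly supported $\phi$ in the unit ball of $L^2(s\,ds)$. Hence $U_{t+r}\le\widetilde P_rU_t$. Lemma \ref{lem-major}(ii) provides $h_j=R_{\tau_j}\nu_j$ with
\[
W_t:=\sum_{2^j>t}h_j\ge U_{t/2}\ge\frac{\Gamma_t}{\sqrt2},\qquad\Gamma_t:=\Big(\int_t^\infty s|u'(s)|^2ds\Big)^{1/2}.
\]
Put $F_j(t)=(h_j/W_t)\,tu'(t)$ for $t<2^j$, and $F_j(t)=0$ otherwise. Then $\sum_jF_j(t)=tu'(t)$ and $\sum_j|F_j(t)|=t|u'(t)|$. The numbers $e_j=\int\|F_j(t)\|_{2,h_j}^2\,dt/t$ satisfy
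\[
\sum_je_j=\iint\frac{t|u'|^2}{W_t}\,dt\,d\mu\le2\sqrt2\iint(-\Gamma_t')\,dt\,d\mu=2\sqrt2\,m .
\]

Let $\Theta_t=(I-J_{t^2})^MJ_{t^2}=Q_{t^2}(I-J_{t^2})^{M-1}$ and
\[
\alpha_j=\int_0^{2^j}\Theta_tF_j(t)\frac{dt}t,\qquad b_j=\int_0^{2^j}t^{2M}J_{t^2}^{M+1}F_j(t)\frac{dt}t .
\]
Here $t^2\le\tau_j/2$. By Lemma \ref{lem-weight} and duality, the first integral converges in $L^2_{h_j}$, and all its truncations have norm $\lesssim e_j^{1/2}$. For $k<M$, Lemma \ref{lem-weight}(i) and the Cauchy--Schwarz inequality give
\[
\|L^kb_j\|_{2,h_j}\lesssim\int_0^{2^j}t^{2(M-k)}\|F_j(t)\|_{2,h_j}\frac{dt}t\lesssim\tau_j^{M-k}e_j^{1/2}.
\]
As $L$ is closed, $L^Mb_j=\alpha_j$. After normalizing $\nu_j$, we see that $\alpha_j$ is $C(e_j\|\nu_j\|_1)^{1/2}$ times a $2$-atom. The sum of these coefficients is $\lesssim m$.

It remains to identify $\sum\alpha_j$. Let $\psi(z)=z^{M+1/2}(1+z)^{-M-1}e^{-\sqrt z}$ and $\Psi_\ep(z)=\int_\ep^{1/\ep}\psi(t^2z)\,dt/t$. By dominated convergence in $j$,
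\[
\sum_j\alpha_j=\lim_{\ep\to0}\int_\ep^{1/\ep}\Theta_t\,tu'(t)\frac{dt}t=-\lim_{\ep\to0}\Psi_\ep(L)f\quad\text{in }L^1(X).
\]
On the sector $|\arg z|<3\pi/4$, the functions $\Psi_\ep$ converge boundedly to a constant $c_M>0$. The Cauchy integral for $z(1+z)^{-2}\Psi_\ep(z)$ then shows that $Q_1\Psi_\ep(L)\to c_MQ_1$ in norm. So $f_\infty=f+c_M^{-1}\sum\alpha_j$ satisfies $Q_1f_\infty=0$. Since $J_1$ is injective, $f_\infty=J_1f_\infty$, that is, $f_\infty\in\ker L$. This proves \eqref{dec}.

\medskip
\noindent\textbf{Step 3: $\|a^+_{\sqrt L}\|_1\le C_q$ for every $q$-atom $a$.}
Write $a=L\tilde b$ with $\|\tilde b\|_1\le\tau$. Since $\partial_tP_ta=\partial_t^3P_t\tilde b$,
\[
\Big\|\sup_{t\ge\sqrt\tau}|P_ta|\Big\|_1\le\|a\|_1+C\tau\int_{\sqrt\tau}^\infty t^{-3}dt\lesssim1 .
\]
By Lemma \ref{lem-weight}(i), $\widehat S_s\varphi=e^{-s/\tau}h^{-1}S_s(h\varphi)$ defines a semigroup of positive contractions on both $L^1(h\,d\mu)$ and $L^\infty(h\,d\mu)$. By the maximal ergodic theorem \cite[Theorem VIII.7.7]{DS}, the operator $\mathcal M\varphi=\sup_{r>0}r^{-1}\int_0^r\widehat S_s|\varphi|\,ds$ is bounded on $L^q(h\,d\mu)$, with a bound depending only on $q$. We split the subordination integral at $s=\tau$ and use that $\eta_t\lesssim k_{t^2}$, where $k_{t^2}$ is decreasing with integral $2$. This gives
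\[
\sup_{t\le\sqrt\tau}|P_ta|\lesssim h\,\mathcal M(a/h)+\sqrt\tau\int_\tau^\infty s^{-3/2}S_s|a|\,ds .
\]
Both terms have $L^1$ norm at most $C_q$.

For $a\in\ker L$ we have $a^+_{\sqrt L}=|a|$. So Steps 1--3 show that $H^1_{L,at,M}\hookrightarrow H^1_{\sqrt L,\rad}\equiv H^1_{\sqrt L,g}$.

\medskip
\noindent\textbf{Step 4: from $2$-atoms to $\infty$-atoms.}
Let $a=L^Mb$ be a $2$-atom and $\sigma=\tau/2$. Then $a=(I-J_\sigma)^M\varphi$, where $\varphi=\sigma^{-M}(I+\sigma L)^Mb$ satisfies $\|\varphi\|_{2,h}\le3^M$. Conversely, for any $w\in L^q_h$, Lemma \ref{lem-weight}(i) shows that $(I-J_\sigma)^Mw=L^M(\sigma^MJ_\sigma^Mw)$ is $3^M\|w\|_{q,h}$ times a $q$-atom. For $\Lambda\ge1$,
\[
\|\varphi\chi_{\{|\varphi|\le\Lambda h\}}\|_{\infty,h}\le\Lambda,\qquad\|\varphi\chi_{\{|\varphi|>\Lambda h\}}\|_{3/2,h}\lesssim\Lambda^{-1/3}.
\]
Split every atom in \eqref{dec} in this way, and use Step 1 and Step 3 with $q=3/2$. Each $f\in H^1_{\sqrt L,\rad}$ becomes $f_1+f_2$, where
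\[
\|f_1\|_{H^1_{L,at,M}}\lesssim\Lambda\|f\|_{H^1_{\sqrt L,\rad}},\qquad\|f_2\|_{H^1_{\sqrt L,\rad}}\le C\Lambda^{-1/3}\|f\|_{H^1_{\sqrt L,\rad}}.
\]
Fix $\Lambda$ with $C\Lambda^{-1/3}\le\frac12$ and iterate on $f_2$. This proves $H^1_{\sqrt L,\rad}\hookrightarrow H^1_{L,at,M}$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

We begin with \eqref{chain}. Since $P_tf=\int_0^\infty\eta_1(s)T_{st^2}f\,ds$, we have $f^+_{\sqrt L}\le f^+_L$. By Propositions \ref{prop-nt} and \ref{prop-P}, only the first inclusion remains. Let $f\in H^1_{L,g}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{osc}
|T_sf-T_tf|\le|\log(s/t)|^{1/2}g_Lf,
\end{equation}
and therefore $f^+_L\le f^+_{\sqrt L}+Cg_Lf$. As $\|LT_tf\|_1$ decreases in $t$, we have $\|tLT_tf\|_1\lesssim\|g_Lf\|_1$. So we may differentiate the formula for $P_tf$ under the integral, and Minkowski's inequality gives $g_{\sqrt L}f\le\sqrt2\,g_Lf$. Proposition \ref{prop-P} now yields $\|f^+_L\|_1\lesssim\|f\|_{H^1_{L,g}}$.

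The atomic space does not depend on $M$, so from now on $M=1$. Clearly (b) implies (a), and (c) is equivalent to (d) by Lemma \ref{lem-an}. Three implications remain.

\medskip
\noindent\textbf{(c) implies (b).}
Here constants may depend on $K$. By \eqref{chain} it suffices to prove $\|g_La\|_1\lesssim1$ when $a=Lb$, $|a|\le h$ and $|b|\le\tau h$, where $h=R_\tau\nu$ and $\|\nu\|_1\le1$.

Put $\varphi(t)=tLT_ta=tL^2T_tb$. By (c), $\|\varphi(t)\|_1+\|t\varphi'(t)\|_1\lesssim\tau/t$. Pointwise,
\[
\Big(\int_\tau^\infty|\varphi|^2\frac{dt}t\Big)^{1/2}\le\sup_{t\ge\tau}|\varphi|+\int_\tau^\infty|\varphi|\frac{dt}t\le|\varphi(\tau)|+\int_\tau^\infty\big(|t\varphi'|+|\varphi|\big)\frac{dt}t,
\]
and the right side has $L^1$ norm $\lesssim1$.

For $t\le\tau$ we work in $L^2_h$. By (c), $T_z$ is bounded and analytic on $L^1(X)$ in a sector $|\arg z|\le\theta$, with angle and bound depending only on $K$. By analytic continuation it leaves the closed subspace $L^1_h$ invariant. For real $z>0$, the operator $e^{-z/\tau}T_z$ is a contraction on $L^\infty_h$. Apply Stein's interpolation theorem with $z=re^{i\theta'\zeta}$, where $r>0$, $|\theta'|\le\theta$ and $0\le\re\zeta\le1$. It shows that $e^{-z/\tau}T_z$ is bounded on $L^2_h$ for $|\arg z|\le\theta/2$. By Cauchy's formula, $t^2L^2T_t$ is bounded on $L^2_h$ uniformly for $t\le\tau$. Now
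\[
tLT_tQ_s=\frac ts\,T_t(I-J_s)^2=\frac st\,t^2L^2T_tJ_s^2 .
\]
Hence \eqref{repr} with $\sigma=\tau/2$ gives, for $t\le\tau$,
\[
\|\varphi(t)\|_{2,h}\lesssim\frac t\tau+\int_0^{\tau/2}\min\Big\{\frac ts,\frac st\Big\}\|Q_sa\|_{2,h}\frac{ds}s .
\]
Young's inequality and Lemma \ref{lem-weight}(ii) now yield
\[
\Big\|\Big(\int_0^\tau|\varphi|^2\frac{dt}t\Big)^{1/2}\Big\|_1^2\le\|h\|_1\int_0^\tau\|\varphi(t)\|_{2,h}^2\frac{dt}t\lesssim1 .
\]

\medskip
\noindent\textbf{(b) implies (c).}
For $\nu\in L^1(X)$ we have $Q_\tau\nu=L(\tau J_\tau^2\nu)$. Both $|Q_\tau\nu|$ and $|J_\tau^2\nu|$ are at most $R_\tau(|(I-J_\tau)\nu|+|J_\tau\nu|)$. Hence
\begin{equation}\label{Qatom}
\|Q_\tau\nu\|_{H^1_{L,at,1}}\le3\|\nu\|_1 .
\end{equation}
Under (b) it follows that $\|g_L(Q_\tau\nu)\|_1\le C_1\|\nu\|_1$. By \eqref{osc} this gives \eqref{holder}, and Lemma \ref{lem-an}(iii) applies.

\medskip
\noindent\textbf{(a) implies (c).}
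This is the only place where (A2) is used. We need the following quantitative form of the cyclicity of the peripheral spectrum in Perron--Frobenius theory (see \cite{Na} for the classical statements). We prove it after completing the theorem.

\begin{lem}\label{lem-cyc}
Let $T$ be a positive contraction on $L^1(X)$. Let $f=w\zeta$, where $w\ge0$, $\|w\|_1=1$ and $|\zeta|=1$. If $\|Tf-zf\|_1\le\delta$ for a constant $z$ with $|z|=1$, then
\[
\|T(w\zeta^n)-z^nw\zeta^n\|_1\le n\sqrt{2\delta}+2\delta,\qquad n\ge1 .
\]
\end{lem}

Suppose that (a) holds and (c) fails. By \eqref{Qatom} there is $C_0$ such that
\begin{equation}\label{Qmax}
\|(Q_\tau\nu)^+_L\|_1\le C_0\|\nu\|_1\qquad(\tau>0,\ \nu\in L^1(X)).
\end{equation}
Take $\omega$, $\tau_k$ and $f_k=w_k\zeta_k$ from Lemma \ref{lem-an}(i), with $w_k=|f_k|$ and $|\zeta_k|=1$. Fix $N\ge2$ and put $D(z)=\sum_{n=N+1}^{2N}z^n$. The mean of $|D|$ over the unit circle is $\lesssim\log N$. By Fubini's theorem, we can multiply $\zeta_k$ by a unimodular constant so that
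\[
\nu_k=w_kD(\zeta_k)\quad\text{satisfies}\quad\|\nu_k\|_1\lesssim\log N .
\]

By Lemma \ref{lem-cyc}, the functions $w_k\zeta_k^n$ satisfy \eqref{eig}, and hence \eqref{eigQ}, with $n\omega$ in place of $\omega$. So for each $s>0$,
\[
\Big\|T_{s\tau_k}Q_{\tau_k/N}\nu_k-w_k\sum_{n=N+1}^{2N}q_ne^{in\omega s}\zeta_k^n\Big\|_1\to0,\qquad q_n=\frac{-i\omega n/N}{(1-i\omega n/N)^2}.
\]
Here $|q_n|\ge2/5$. Consider the times $s_l=2\pi l/N$, $l=1,\dots,N$. By the discrete Parseval identity, at every point of $X$,
\[
\max_l\Big|\sum_nq_ne^{in\omega s_l}\zeta_k^n\Big|\ge\Big(\sum_n|q_n|^2\Big)^{1/2}\ge\frac25\sqrt N .
\]
Letting $k\to\infty$ in \eqref{Qmax}, we obtain $\sqrt N\lesssim C_0\log N$. This is false for large $N$, and Theorem \ref{main1} is proved.

\begin{proof}[Proof of Lemma \ref{lem-cyc}]
For a unimodular constant $c$, positivity and the Cauchy--Schwarz inequality give
\[
|T(w\zeta^n)-c^nTw|\le nT(w|\zeta-c|)\le n(Tw)^{1/2}\big(2Tw-2\re(\bar c\,Tf)\big)^{1/2}.
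\]
The two outer terms are continuous in $c$. So, outside one null set, the inequality between them holds for all $c$, and we may take $c=z\zeta(x)$. Since $\int Tw\,d\mu\le1$ and $\re\int\overline{z\zeta}\,Tf\,d\mu\ge1-\delta$, we obtain
\[
\|T(w\zeta^n)-z^n\zeta^nTw\|_1\le n\sqrt{2\delta}.
\]
Finally, $\|Tw-w\|_1\le\int(Tw-|Tf|)\,d\mu+\||Tf|-w\|_1\le2\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Sufficiency is part of Theorem \ref{main1}. Conversely, write $Y=H^1_{L,\rad}(X)$ and suppose that $\|g_Lf\|_1\le C_0\|f\|_Y$ on $Y$. The norm of $Y$ satisfies Minkowski's inequality for $L^1$-valued integrals, and $T_t$ and $J_\tau$ are contractions on $Y$. By \eqref{osc},
\begin{equation}\label{Yhol}
\|T_t(I-T_r)f\|_Y=\Big\|\sup_{s\ge t}|T_sf-T_{s+r}f|\Big\|_1\le C_0\sqrt{r/t}\,\|f\|_Y .
\end{equation}
Averaging in $r$ gives $\|T_t(I-J_\tau)\|_{Y\to Y}\le C_0\sqrt{\tau/t}$. Together with \eqref{res}, this yields
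\begin{equation}\label{Yorth}
\|T_{n\tau}Q_\tau Q_\sigma\|_{Y\to Y}\lesssim\min\Big\{\frac\tau\sigma,\ \frac\sigma\tau,\ \frac{C_0}{\sqrt n}\Big\}.
\end{equation}

We now transfer \eqref{Yhol} from $Y$ to $L^1(X)$ by an absorption argument. Let $\nu\in Y$, so that $B=\sup_{\tau>0}\|Q_\tau\nu\|_Y$ is finite. By \eqref{res}, $Q_\tau\Phi(J_\sigma)\to0$ as $\sigma\to\infty$. Hence \eqref{repr} gives
\[
T_{n\tau}Q_\tau\nu=6\int_0^\infty(T_{n\tau}Q_\tau Q_\sigma)\,Q_\sigma\nu\,\frac{d\sigma}\sigma .
\]
By \eqref{Yorth} we can fix $n$, depending only on $C_0$, such that $\|T_{n\tau}Q_\tau\nu\|_Y\le B/2$ for all $\tau$. For $s\le n\tau$, Lemma \ref{lem-weight}(i) gives $|T_sQ_\tau\nu|\le e^nR_\tau|(I-J_\tau)\nu|$. Therefore
\[
B\le2e^n\|\nu\|_1+B/2,
\]
and so $\|Q_\tau\nu\|_Y\le4e^n\|\nu\|_1$. Taking $f=Q_\tau\nu$ in \eqref{Yhol} proves the inequality in \eqref{holder} for $\nu\in Y$. By (A3) it extends to $\nu\in\ran L$. Lemma \ref{lem-an}(iii) completes the proof.

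\section{Applications}\label{sec4}

We now test the criterion on several classes of operators. For the positivity, contractivity and domination properties of the elliptic semigroups below, see \cite[Chapters 2 and 4]{Ou}.

\subsection{Elliptic operators with Neumann boundary conditions}

Let $\Omega\subset\mathbb R^n$ be any open set. Let $L_N$ be defined by the form $\int_\Omega\mathbf a\nabla u\cdot\nabla\bar v$ on $W^{1,2}(\Omega)$, where $\mathbf a$ is real, symmetric, bounded and uniformly elliptic. Its semigroup is symmetric and sub-Markovian. The corresponding result of \cite{BDL} assumes that $\Omega$ is doubling and that the heat kernel has Gaussian and H\"older bounds. The second part below shows that some hypothesis on $\Omega$ is unavoidable, even when $|\Omega|<\infty$.

\begin{thm}\label{th-N}
\begin{enumerate}[\upshape(i)]
\item On every open set, \eqref{chain} holds for $L_N$ with constants independent of $\Omega$, $n$ and $\mathbf a$. Moreover, \eqref{question} holds if and only if {\rm(d)} does.
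\item For the Neumann Laplacian on $\Omega=\{(x,y):x>0,\ |y|<e^{-x}\}$, the spaces $H^1_{L_N,g}$, $H^1_{L_N,\rad}$ and $H^1_{L_N,at,M}$ are pairwise distinct.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is a case of Theorem \ref{main1}. The domain in (ii) is one of the horns of \cite{DaS}. The function $s=x-y^2/2$ has zero normal derivative on $|y|=e^{-x}$. Fix a nonzero $\chi\in C_c^\infty(1,2)$ and $0<\xi<1$, and let
\[
f=F(s),\qquad F(s)=\chi(s/R)\,e^{(1+i\xi)s}.
\]
Then $f\in D(L_N)$ and $L_Nf=-(1+y^2)F''+F'$. As $R\to\infty$, the norm $\|f\|_1$ is comparable to $R$, while $\|L_Nf-(\xi^2-i\xi)f\|_1=O(1)$. Thus $\gamma_{L_N}\le\xi$ for every $\xi$. So (d) fails by Lemma \ref{lem-an}, and Corollary \ref{cor} applies.
\end{proof}

\subsection{Schr\"odinger operators with Dirichlet boundary conditions}

Let $L_0$ be one of the following:
\begin{itemize}
\item a uniformly elliptic divergence form operator on $X=\mathbb R^n$ with real bounded measurable coefficients, not necessarily symmetric;
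\item the Laplace--Beltrami operator of a finite connected sum $X$ of manifolds $\mathbb R^{n_i}\times\mathbb S^{N-n_i}$ with $3\le n_i\le N$, the sphere being omitted if $n_i=N$.
\end{itemize}
In the second case $X$ is not doubling unless all the $n_i$ agree.

\begin{thm}\label{th-D}
Let $\Omega\subset X$ be open, let $0\le V\in L^1_{\rm loc}(\Omega)$, and let $L=L_0+V$ with Dirichlet conditions on $\Omega$. Then
\[
H^1_{L,at,M}(\Omega)\equiv H^1_{L,\max}(\Omega)\equiv H^1_{L,\rad}(\Omega)\equiv H^1_{L,g}(\Omega)\equiv H^1_{\sqrt L,\rad}(\Omega).
\]
\end{thm}

The proof uses a comparison lemma, which is close to results of Arendt and Batty \cite{AB}.

\begin{lem}\label{lem-dom}
Let $T^0_t$ be a semigroup of positive contractions on $L^1(X)$ with $T^0_t\le C_0T^0_{\kappa t}$ for all $t>0$, where $C_0,\kappa>1$. Let $T_t$ satisfy {\rm(A1)} on $L^1(\Omega)$, with $0\le T_tf\le T_t^0f$ for $0\le f\in L^1(\Omega)$. Then $T_t$ satisfies {\rm(c)}.
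\end{lem}

\begin{proof}
Since $0\le T^0_{\kappa t}-C_0^{-1}T^0_t\le T^0_{\kappa t}$, we have $\|T^0_t-T^0_{\kappa t}\|\le2-C_0^{-1}$. Suppose that (c) fails for $T_t$ and take $f_k$ as in \eqref{eig}. For $t=s\tau_k$,
\[
\|(T^0_t-T_t)f_k\|_1\le\|T^0_t|f_k|\|_1-\|T_t|f_k|\|_1\le1-\|T_tf_k\|_1\to0 .
\]
So \eqref{eig} also holds for $T^0_t$. As in Lemma \ref{lem-an}, this forces $\sup_t\|T^0_t-T^0_{\kappa t}\|=2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-D}]
The heat kernel $p^0_t$ of $L_0$ is bounded above and below by finite sums
\[
C\sum_lb_l(x,y)\,t^{-\alpha_l}\exp\big(-cD_l(x,y)/t\big),\qquad b_l,D_l\ge0,
\]
in which only $C$ and $c$ differ between the two bounds. On $\mathbb R^n$ these are Aronson's estimates \cite{Ar}. On a connected sum they are the estimates of Grigor'yan and Saloff-Coste \cite{GS} for $t\ge1$, and the usual two-sided Gaussian estimates on bounded time intervals. Hence $p^0_t\le C_0p^0_{\kappa t}$ for suitable $\kappa$ and $C_0$. Since $0\le e^{-tL}\le e^{-tL_0}$, Lemma \ref{lem-dom} and Theorem \ref{main1} apply.
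\end{proof}

\subsection{Manifolds of positive speed and the Ornstein--Uhlenbeck operator}

We say that a stochastically complete Riemannian manifold has \emph{positive speed} if Brownian motion $B_t$ started at some point $y$ satisfies $d(B_t,y)/t\to\ell\in(0,\infty)$ in probability. Part (i) below extends the separation of the heat and Poisson Hardy spaces proved for Damek--Ricci spaces in \cite{MMVV}.

\begin{thm}\label{th-speed}
\begin{enumerate}[\upshape(i)]
\item If $L$ is the Laplace--Beltrami operator of a manifold of positive speed, then $H^1_{L,\rad}\subsetneq H^1_{L,at,M}\equiv H^1_{\sqrt L,\rad}$.
\item If $L=-\Delta+x\cdot\nabla$ on $\mathbb R^n$ with the Gaussian measure, then $H^1_{L,g}$, $H^1_{L,\rad}$ and $H^1_{L,at,M}$ are pairwise distinct.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $p_t(\cdot,y)$ is continuous in $y$ with values in $L^1$, so \eqref{overlap} would have to hold for every $y$. In (i), the kernels $p_t(\cdot,y)$ and $p_{\kappa t}(\cdot,y)$ concentrate on disjoint annuli as $t\to\infty$. In (ii), $p_t(\cdot,y)\,d\mu$ is the normal law with mean $e^{-t}y$ and covariance $(1-e^{-2t})I$. For $t=1$ the integral in \eqref{overlap} therefore tends to $0$ as $|y|\to\infty$. So (d) fails in both cases. Apply Theorem \ref{main1} and Corollary \ref{cor}.
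\end{proof}

\subsection{Markov chains and the weak type inequality}

For a symmetric sub-Markovian semigroup the Poisson maximal operator is of weak type $(1,1)$, by the maximal ergodic theorem. For iterates of a symmetric Markov operator, Ornstein \cite{Or} showed that pointwise convergence can fail in $L^1$. In view of Theorem \ref{main1}, one might expect (c) to restore the weak type inequality for $f^+_L$. It does not.

\begin{thm}\label{th-weak}
There is a symmetric sub-Markovian semigroup on a space of finite measure which satisfies {\rm(a)--(d)}, and for which $f\mapsto f_L^+$ is not of weak type $(1,1)$.
\end{thm}

Let $G$ be a finite set with the uniform probability. Let $E_0,\dots,E_N=I$ be the conditional expectations of a filtration on $G$, with $E_0$ the mean. We call
\[
L_G=\sum_{k=1}^N\beta_k(E_k-E_{k-1}),\qquad0<\beta_1<\dots<\beta_N,
\]
a \emph{hierarchical} operator. It generates a symmetric Markov chain. Each spectral projection $\chi_{[0,s]}(L_G)$ is one of the $E_k$. Hence $\|\phi(L_G)\|\le\int_0^\infty|\phi'|$ for smooth $\phi$ vanishing at infinity. In particular,
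\begin{equation}\label{hier}
\|tL_Ge^{-tL_G}\|\le1,\qquad\|\xi(L_G+i\xi)^{-1}\|\le\pi/2 .
\end{equation}

The next lemma says that a small mass, released at well chosen times, can raise the density above $1$ at every point. For related phenomena in the potential theory of the heat equation, see \cite{KW}.

\begin{lem}\label{lem-inj}
For every $\ep>0$ there are a hierarchical operator $L_G$, finitely many times $t_l>0$ and functions $\varphi_l\ge0$ with $\sum_l\|\varphi_l\|_1<\ep$, such that
\[
v(t)=\sum_{t_l<t}e^{-(t-t_l)L_G}\varphi_l
\]
satisfies $\sup_tv(t,x)>1$ for every $x\in G$.
\end{lem}

\begin{proof}
Let $\gamma_*$ be the infimum of $\gamma=\sum\|\varphi_l\|_1$ over all configurations with the last property. A one-point space shows that $\gamma_*\le1$. Given a configuration with $\gamma<2$, take two copies of $G$, each of measure $\frac12$. On their union consider the hierarchical operator $(L_G\oplus L_G)+\beta(I-E)$, where $E$ is the mean. Its semigroup dominates $e^{-\beta t}e^{-t(L_G\oplus L_G)}$. So, for small $\beta$, the given releases on either copy still raise each point of that copy above $1$.

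Perform them on the first copy, at a cost of $\gamma/2$. Given $\delta>0$, wait until the density stays above $\gamma/2-\delta$ everywhere. Then perform them on the second copy, multiplied by $1-\gamma/2+\delta$. Every point now exceeds $1$ at some time, and the total mass is $\gamma-\gamma^2/4+\delta\gamma/2$. Hence $\gamma_*\le\gamma_*-\gamma_*^2/4$, and so $\gamma_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-weak}]
Neither $K$ nor the weak type constant changes when $\mu$ is multiplied by a constant. By taking a direct sum, it therefore suffices to find finite symmetric chains with $K$ bounded and the weak type constant arbitrarily large. We identify $f$ with the mass distribution $f\mu\in\ell^1$, on which the generator depends only on the jump rates.

Take a configuration from Lemma \ref{lem-inj} with small total mass $\gamma$ and all $\varphi_l\ne0$. For $x\in G$ choose $s_x\notin\{t_l\}$ with $v(s_x,x)>1$.

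\medskip
\noindent\textbf{Step 1: a chain that performs the releases.}
Fix a large integer $m$ and then a small $\rho>0$. The chain has $2^m$ \emph{stages}. To stage $k$ we attach a copy $G_k$ of $G$, of measure $1$, carrying the operator $\rho^kL_G$. Stage $k$ consists of one line of $m$ states for each $l$, and each of these states is left at rate $\rho^km/t_l$.

A particle entering a stage starts at the head of line $l$ with probability $\|\varphi_l\|_1/\gamma$. On leaving a state, it enters stage $k+1$ with probability $\frac12$ (it is killed if $k=2^m$). Otherwise it advances along its line. From the last state of line $l$ it advances into $G_k$, with density $\varphi_l/\|\varphi_l\|_1$.

Let $f$ be the mass $e\gamma2^m$ entering stage $1$. The fraction that reaches stage $k$ is $(1-2^{-m})^{k-1}\ge1/e$. So line $l$ of that stage delivers a mass of at least $\|\varphi_l\|_1$. Measure time in units of $\rho^{-k}$. The time spent in the line has mean $t_l$ and variance $t_l^2/m$. The time of arrival at stage $k$ tends to $0$ in probability as $\rho\to0$. Hence, for $m$ large and then $\rho$ small,
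\begin{equation}\label{strict}
T_{\rho^{-k}s_x}f(x)>1\qquad(x\in G_k,\ 1\le k\le2^m).
\end{equation}
Thus $\mu\{f_L^+>1\}\ge2^m=\|f\|_1/(e\gamma)$.

\medskip
\noindent\textbf{Step 2: the bound for $K$.}
We may assume that each rate in stage $k+1$ is at most half of each rate in stage $k$. Let $F$ be the union of the stages, and let $L_F$ be the generator of the chain killed on leaving $F$. Write $L_F=(I-\Pi)D$, where $D$ is the diagonal matrix of rates and $\Pi$ is the nilpotent jump matrix. Then
\[
(L_F+i\xi)^{-1}=(D+i\xi)^{-1}\sum_{j\ge0}\big(\Pi D(D+i\xi)^{-1}\big)^j .
\]
If $r_0,r_1,\dots$ are the rates at the successive states visited in $F$, it follows that
\[
\|\xi(L_F+i\xi)^{-1}\|\le\max_{x\in F}\mathbb E_x\sum_j\min\Big\{1,\frac{|\xi|}{r_j}\Big\}\prod_{j'<j}\min\Big\{1,\frac{r_{j'}}{|\xi|}\Big\}.
\]
The expected number of states visited in any one stage is at most $2$. Let $k_0$ be the first stage containing a rate below $|\xi|$, with $k_0=2^m+1$ if there is none. In a stage $k<k_0$ all rates are at least $2^{k_0-1-k}|\xi|$, so these stages contribute at most $4$. Stage $k_0$ contributes at most $2$. All later rates are at most $|\xi|/2$, so the later stages contribute at most $2$. Hence $\|\xi(L_F+i\xi)^{-1}\|\le8$.

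Let $B$ be the matrix of jump rates from $F$ into $\bigcup G_k$. Since $BL_F^{-1}$ gives the exit distribution, $\|B(L_F+i\xi)^{-1}\|\le\|BL_F^{-1}\|\le1$. The full generator $L$ is block triangular, so \eqref{hier} yields $\|\xi(L+i\xi)^{-1}\|\le10$. By Lemma \ref{lem-an}(ii), $K\le K_0$ for an absolute constant $K_0$.

\medskip
\noindent\textbf{Step 3: symmetrization.}
Replace $L$ by $L+\delta$, with $\delta>0$ so small that \eqref{strict} persists. Then $K\le K_0+1$. The semigroup now decays exponentially, so $K$ is continuous under small perturbations of the matrix.

Order the states of $F$ so that all jumps go forward, and give the $j$th state from the end the measure $\theta^j$. For every jump $x\to y$ with $x\in F$ and rate $r$, add the reverse jump with rate $r\mu(x)/\mu(y)=O(\theta)$. The new chain satisfies detailed balance, so its semigroup is symmetric and sub-Markovian. For small $\theta$ we still have \eqref{strict}, and $K\le K_0+2$. As $\gamma$ can be arbitrarily small, the proof is complete.
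\end{proof}

\begin{rem}\label{rem-p}
Hierarchical operators also explain the restriction to $p=1$. Let $E_0f=0$ and $d_k=(E_k-E_{k-1})f$. As all the ratios $\beta_{k+1}/\beta_k$ tend to infinity,
\[
f^+_{L_G}\to\max_k|E_kf|,\qquad g_{L_G}f\to\frac12\Big(\sum_k|d_k|^2\Big)^{1/2},
\]
while $K\le1$ by \eqref{hier}. The comparison of these two limits in $L^1$ is Davis's theorem \cite{Da}, which is known to fail for $p<1$ \cite{BG}.

Indeed, take independent $d_k$ such that $(-1)^kd_k$ equals $1$ with probability $1-1/n$, and $1-n$ otherwise. For $p<1$ and $n\to\infty$, the $L^p$ quasi-norms of the two limits tend to $1$ and $\sqrt N/2$. So there is no inequality $\|g_Lf\|_p\le C\|f^+_L\|_p$ with $C$ depending only on $K$ and $p$.
\end{rem}

\end{document}
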